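\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\Sb}{S_\beta}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sg}{S_{\rm gen}}
\newcommand{\Sm}{S_{\rm mat}}
\newcommand{\Cm}{C_{\rm mat}}
\newcommand{\Sf}{S_{\rm flat}}

\begin{document}

\begin{center}
{\LARGE The Capacity of Entanglement in JT Gravity\\[2mm]
Beyond the Factorized Island Branch}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The capacity of entanglement of Hawking radiation depends on the backreaction of the replica wormhole. In JT gravity with baths it has been computed at weak coupling $\kappa$, with a truncated welding problem, and with the quantum extremal surfaces treated as independent. In this paper we remove all three restrictions. We derive the semiclassical capacity for any $\kappa$ and any number of extremal surfaces, in terms of the entropy and capacity of the matter on a fixed background. For the eternal black hole this gives the exact island plateau, whose $O(\kappa)$ and $O(\kappa^2)$ coefficients differ from the truncated ones. It also gives the first non-factorizing correction. This correction decays as $e^{-2\kappa t}$, rather than as $e^{-4t}$, and at small $\kappa$ it starts out as large as the plateau. On the Hawking branch the capacity eventually grows twice as fast as the entropy. The slow tail and the doubled slope both reflect the relaxation of the black hole energy.
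\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Replica wormholes account for the Page curve of Hawking radiation \cite{PSSY,AHMST}. The argument uses little about the wormholes themselves. Their backreaction disappears as the replica index $n$ tends to one, and what remains is the search for quantum extremal surfaces (QES) on the original background.

The capacity of entanglement, which is the variance of the modular Hamiltonian \cite{NN,dBJK}, is the simplest observable for which this backreaction matters. Kawabata, Nishioka, Okuyama and Watanabe expressed it through the $n$-derivative of the dilaton and of the matter entropy \cite{KNOW}. In JT gravity with baths, evaluating these derivatives leads to a conformal welding problem, with coupling
\begin{equation}
\kappa=\frac{c\,\beta\,G_N}{6\pi\phi_r}.
\end{equation}
The capacity was evaluated at high temperature, $\kappa\to0$, in \cite{KNOW,YLG}. Hollowood, Kumar and Piper developed the small-$\kappa$ expansion at finite $n$ \cite{HKP}. They also argued that the two-QES saddle of the eternal black hole splits into two one-QES blocks when $e^{-t}\ll\kappa\ll1$, with $t$ measured in units of $\beta/2\pi$.

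The most refined result is due to Arias and Tamis \cite{AT}. They assumed this factorization, kept the welding mode $m=2$, and placed the bath endpoint at the interface, $b=1$. Apart from a topological constant, they found the plateau
\begin{equation}
\frac{c}{6\kappa}-\frac{c}{12}\,\kappa-\frac c3\,\kappa^2+O(\kappa^3).
\label{eq:AT}
\end{equation}
They estimated the non-factorizing correction to be $O(e^{-4t})$ and left its computation open.

The question we address is what the capacity is when none of these approximations is made. It can be answered because the capacity needs the welding problem only at first order in $n-1$, where that problem is linear for every $\kappa$. The answer is formula \eqref{eq:main}. For the eternal black hole it has three consequences.
\begin{enumerate}
\item The island plateau is $2C_1$, with $C_1$ given for all $\kappa$ and $b$ by \eqref{eq:C1}. At $b=1$, up to the cutoff term of the bath endpoints, \eqref{eq:AT} is replaced by
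\begin{equation}
2C_1=\frac{c}{6\kappa}+\frac c3\Big(2-\frac{\pi^2}{6}\Big)\kappa
-\frac c3\Big(\frac{\pi^2}{3}-\zeta(3)\Big)\kappa^2+O(\kappa^3).
\label{eq:plateau-intro}
\end{equation}
\item The approach to the plateau contains a term $Ae^{-2\kappa t}$, with $A$ given in closed form by \eqref{eq:A}. In the window $e^{-t}\ll\kappa\ll1$,
\begin{equation}
C_I\simeq\frac{c}{6\kappa}\big(1+e^{-2\kappa t}\big).
\label{eq:tail-intro}
\end{equation}
The capacity therefore factorizes only when $\kappa t\gg1$.
\item On the Hawking branch the late-time slope of the capacity is $2c/3$ for every $\kappa>0$. This is twice the slope of the entropy.
\end{enumerate}

These statements concern a fixed replica-symmetric saddle at leading order in large $c$. We do not solve the two-QES problem at finite $n$. For the one-QES block we do obtain the complete finite-$n$ coefficient of $\kappa^2$, which checks \eqref{eq:plateau-intro} by a second route.

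Several ingredients come from earlier work. The off-shell action and the linearized welding equation are those of \cite{AHMST}. The competition between the Schwarzian and matter terms in the boundary kernel was studied recently in \cite{ALM}. The view of the capacity as a linear response goes back to \cite{NN}. Time-dependent interactions between two QES were found in the RST model, which has no welding problem \cite{AF}. In higher dimensions, Virrueta showed that sound modes control part of the growth of the capacity and correlate the two sides of the thermofield double \cite{Virrueta}. The relaxation mode plays a similar role here.

Section~\ref{sec:setup} fixes the definitions and assumptions. Section~\ref{sec:data} expands the replica action to second order, and Section~\ref{sec:main} derives the general formula and applies it. Appendix~\ref{app:defects} computes the direct interaction of the conical defects. Appendix~\ref{app:general} extends the late-time result to general matter, Appendix~\ref{app:finite} treats the one-QES block at finite $n$, and Appendix~\ref{app:checks} contains analytic checks.

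\section{Definitions and regime of validity}
\label{sec:setup}

\subsection{The replica action of JT gravity with baths}

We use the model and the replica construction of \cite{AHMST}. A JT black hole with extremal entropy $S_0$ and boundary dilaton $\phi_r$ is joined transparently to a flat bath at inverse temperature $\beta$. A CFT of central charge $c$ lives on both regions. We write
\begin{equation}
\Sb=\frac{\pi\phi_r}{2\beta G_N}=\frac{c}{12\kappa},\qquad \ve=1-\frac1n ,
\end{equation}
so that $S_0+\Sb$ is the Bekenstein--Hawking entropy.

After the $\mathbb Z_n$ quotient, the bath is the region $|v|>1$, with $v=e^y$ and metric proportional to $|dy|^2$. It carries twist fields at points $b_j$. The gravitating region is the disk $|w|<1$, with twist fields and conical defects at points $a_1,\dots,a_p$. Its metric is $e^{2\sigma}\,4|dw|^2/(1-|w|^2)^2$, where
\begin{equation}
\nabla^2\sigma=e^{2\sigma}-1-2\pi\ve\sum_i\delta_{a_i},\qquad
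\sigma\simeq\tfrac13(1-|w|)^2\,U(\theta)\quad\text{as } w\to e^{i\theta}.
\label{eq:liouville}
\end{equation}
Derivatives, delta functions and bulk integrals refer to the smooth hyperbolic metric. Our $U$ has the opposite sign to that of \cite{AHMST}.

The point $v=e^{i\tau}$ is glued to $w=e^{i\theta(\tau)}$. A global coordinate on the glued surface is given by holomorphic maps $G$ on the disk and $F$ on the bath, with
\begin{equation}
G\big(e^{i\theta(\tau)}\big)=F\big(e^{i\tau}\big).
\label{eq:weld}
\end{equation}
The replica free energy $\F=-\frac1n\log Z(n)$ is the stationary value, over $\theta$ and the $a_i$, of \cite{AHMST,HKP}
\begin{equation}
\F=(p\ve-1)S_0-\frac{\Sb}{2\pi}\int_0^{2\pi}\!B\,d\tau-\frac1n\log Z^{\rm CFT}_n,
\qquad B=\{e^{i\theta},\tau\}-U(\theta)\,\theta'^2 .
\label{eq:action}
\end{equation}
Here $Z_n^{\rm CFT}$ is the matter partition function on the $n$-fold cover. The variation with respect to $\theta$ is
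\begin{equation}
\delta\F=\int_0^{2\pi}\frac{\delta\theta}{\theta'}
\Big[\frac{\Sb}{2\pi}B'-i\big(T_{yy}-T_{\bar y\bar y}\big)\Big]d\tau ,
\label{eq:eom}
\end{equation}
and its vanishing is the energy balance equation at the interface.

\subsection{Refined entropy and capacity}

The refined entropy is $\widetilde S_n=n^2\partial_n\F=\partial_\ve\F$, and the capacity is $C=-\partial_n\widetilde S_n|_{n=1}$. On a fixed branch, therefore,
\begin{equation}
\F=\F|_{n=1}+\ve\,S-\tfrac12\ve^2\,C+O(\ve^3).
\label{eq:Cdef}
\end{equation}

The matter enters through its R\'enyi entropy on the undeformed background $\theta=\tau$, $\sigma=0$. We expand it as $S_n^{\rm mat}=\Sm-\frac12(n-1)\Cm+\dots$, with
\begin{equation}
\Sm=\Sf(a_i,b_j)-\frac c6\sum_i\log(1-|a_i|^2)-\frac c6\sum_j\log(\delta\,|b_j|).
\label{eq:Smat}
\end{equation}
The function $\Sf$ is the vacuum entropy on the plane, equal to $\frac c6\log|z_1-z_2|^2$ for two endpoints, and $\delta$ is the bath cutoff. For two endpoints $S_n^{\rm mat}=\frac{n+1}{2n}\Sm$, so $\Cm=\Sm$. The generalized entropy is
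\begin{equation}
\Sg=\sum_i\big(S_0+\Sb\chi_i\big)+\Sm,\qquad
\chi(w)=\frac{1+|w|^2}{1-|w|^2},\quad \chi_i=\chi(a_i).
\end{equation}

The topological term in \eqref{eq:action} is linear in $\ve$, so $S_0$ drops out of $C$, as in \cite{KNOW}. Ref.~\cite{AT} instead includes $4S_0/(n+1)$ in the refined entropy, which adds $S_0$ to the capacity. We follow the weight $e^{S_0(2-n)}$ of the two-QES wormhole \cite{AHMST} and leave that constant out of all comparisons.

\subsection{Semiclassical regime and Lorentzian continuation}

We take $c\to\infty$ at fixed $\kappa>0$ and $|b_j|\ge1$. We consider the replica-symmetric branch that depends smoothly on $n$ and emerges from a nondegenerate extremum of $\Sg$. Lorentzian results are defined as usual, by continuing the endpoints with $w,\bar w$ and $v,\bar v$ treated as independent. No expansion in $\kappa$, $1/|b_j|$ or $e^{-t}$ is made in deriving the general formula.

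\section{Boundary dynamics and replica data at second order}
\label{sec:data}

Write $\theta=\tau+\xi$, with $\xi=\sum_m\xi_me^{im\tau}$. The action is invariant under M\"obius maps of the disk acting jointly on $\theta$ and the $a_i$. We use this freedom to set $\xi_0=\xi_{\pm1}=0$. On the saddle $\xi=O(\ve)$, so by \eqref{eq:Cdef} we need the terms of order $\xi^2$, $\ve\xi$ and $\ve^2$ in \eqref{eq:action}.

It is convenient to split the matter term as
\begin{equation}
-\frac1n\log Z_n^{\rm CFT}=\Lambda[\theta]+\ve\,S_n^{\rm mat}[\theta]+I_W .
\label{eq:split}
\end{equation}
The first two terms are evaluated on the welded surface with $\sigma=0$. The functional $\Lambda$ is the free energy without twist fields, and $\ve S_n^{\rm mat}[\theta]$ is the contribution of the twist correlator. The last term is the Weyl anomaly due to $\sigma$.

\subsection{Linearized welding and the boundary kernel}

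At first order \eqref{eq:weld} reads $\delta F(u)-\delta G(u)=iu\,\xi$ on $u=e^{i\tau}$. Separating positive and negative frequencies gives
\begin{equation}
\delta G(w)=-i\sum_{m\ge2}\xi_m w^{m+1},\qquad
\delta F(v)=i\sum_{m\ge2}\xi_{-m}v^{1-m}.
\label{eq:linweld}
\end{equation}
At $\ve=0$ we have $B=\frac12+\xi'+\xi'''$ to linear order. The stress tensor is
\begin{equation}
T_{yy}=-\frac{c}{24\pi}\{F(e^y),y\}
=\frac{c}{24\pi}\Big[\frac12+i\sum_{m\ge2}m(m^2-1)\,\xi_{-m}e^{-im\tau}\Big].
\end{equation}
Inserting both in \eqref{eq:eom} and integrating, we find the quadratic action
\begin{equation}
\F\big|_{\xi^2}=\Sb\sum_{m\ge2}D(m)\,|\xi_m|^2,\qquad
D(m)=m(m^2-1)(m+\kappa).
\label{eq:kernel}
\end{equation}
The part proportional to $\kappa$ comes from $\Lambda$. This is the kernel of the linearized equation of \cite{AHMST}. Its zero at $m=-\kappa$ describes the relaxation of the black hole energy, $\delta E\propto e^{-\kappa t}$ \cite{EMV}.

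\subsection{The source for the boundary mode}

Let
\begin{equation}
Q(x)=\frac x2\log\frac{x+1}{x-1}-1
\end{equation}
be the Legendre function $Q_1$, and let $x(w,a)$ be the hyperbolic cosine of the distance from $w$ to $a$. The function $g_i(w)=Q(x(w,a_i))$ satisfies $(\nabla^2-2)g_i=-2\pi\delta_{a_i}$. Hence \eqref{eq:liouville} gives
\begin{equation}
\sigma=\ve\,\sigma_1+O(\ve^2),\qquad \sigma_1=\sum_ig_i .
\end{equation}
At large $x$, $Q\simeq1/3x^2$. Near the boundary, $1/x\simeq(1-|w|)P_a(\theta)$, where $P_a=(1-|a|^2)/|e^{i\theta}-a|^2$ is the Poisson kernel. Therefore $U=\ve\sum_iP_{a_i}^2+O(\ve^2)$.

For $m\ge0$ the coefficient of $e^{-im\theta}$ in $P_a^2$ is $(m+\chi(a))\,a^m$. The linear variation of $\int U(\theta)\theta'^2d\tau$ is $\int U\xi'\,d\tau$. The Schwarzian term thus contributes, at order $\ve$,
\begin{equation}
\Sb\sum_i\chi_i+\Sb\sum_{m\ge2}\Big[i\xi_m\sum_i m(m+\chi_i)\,a_i^m+\text{c.c.}\Big].
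\label{eq:gravsource}
\end{equation}

On the welded surface, the matter entropy is obtained from \eqref{eq:Smat} by evaluating $\Sf$ at $G(a_i)$ and $F(b_j)$, and subtracting $\frac c6\log|G'(a_i)|$ and $\frac c6\log|F'(b_j)|$ for each endpoint. By \eqref{eq:linweld}, the coefficient of $i\xi_m$ in its variation is
\begin{equation}
-\sum_ia_i^m\Big[a_i\partial_{a_i}\Sf-\frac c{12}(m+1)\Big]
-\sum_j\bar b_j^{-m}\Big[\bar b_j\partial_{\bar b_j}\Sf+\frac c{12}(m-1)\Big].
\label{eq:matsource}
\end{equation}
The QES condition $\partial_{a_i}\Sg=0$ fixes the first derivative,
\begin{equation}
a_i\partial_{a_i}\Sf=\bar a_i\partial_{\bar a_i}\Sf
=-\Sb\Big[\tfrac12(\chi_i^2-1)+\kappa(\chi_i-1)\Big].
\label{eq:QES}
\end{equation}
Adding \eqref{eq:gravsource} and \eqref{eq:matsource}, we obtain $\F|_{\ve\xi}=\ve\sum_{m\ge2}(i\xi_mJ_m+\text{c.c.})$. At the QES,
\begin{equation}
J_m=\Sb\sum_ia_i^m\Big[(m+\kappa)(m+\chi_i)+\tfrac12(\chi_i^2-1)\Big]
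-\sum_j\bar b_j^{-m}\Big[\frac{c}{12}\,m+\bar b_j\partial_{\bar b_j}\Sg\Big].
\label{eq:J}
\end{equation}
Read as a function of $m$, this expression also obeys
\begin{equation}
J_0=J_{1}=J_{-1}=0 .
\label{eq:ward}
\end{equation}
These identities are proved in Appendix~\ref{app:general}. They control the late-time limit.

\subsection{Direct interaction of the defects}

It remains to find the terms of order $\ve^2$ at $\xi=0$. The twist correlator gives $-\frac12\ve^2\Cm$. The other two contributions come from the nonlinearity of \eqref{eq:liouville} and from $I_W$, and are computed in Appendix~\ref{app:defects}. With $x_{il}=x(a_i,a_l)$,
\begin{align}
\frac{\Sb}{2\pi}\int_0^{2\pi}U\,d\theta&=\ve\,\Sb\sum_i\chi_i
-\frac{\ve^2}2\,\Sb\sum_{i,l}(\chi_i+\chi_l)\,k(x_{il})+O(\ve^3),
\label{eq:U2}\\
I_W&=\frac{c}{12}\,\ve^2\sum_{i\ne l}Q(x_{il})+O(\ve^3).
\label{eq:IW}
\end{align}
Both sums run over ordered pairs, and
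\begin{equation}
k(x)=-(x-1)Q'(x)=\frac{x}{x+1}-\frac{x-1}{2}\log\frac{x+1}{x-1},\qquad k(1)=\frac12 .
\end{equation}
At large $x$, $k\simeq2/3x^2$.

\section{The exact capacity}
\label{sec:main}

\subsection{The general formula}

The action is stationary in $\xi$ at
\begin{equation}
\xi_m=\frac{i\ve\,\bar J_m}{\Sb D(m)}+O(\ve^2).
\end{equation}
Substituting back adds $-\ve^2\sum_{m\ge2}J_m\bar J_m/(\Sb D(m))$ to $\F$. What is left is a function of the $a_i$ whose term of order $\ve$ is $\Sg$. Its stationary point is the QES, displaced by $O(\ve)$. Since $\Sg$ is stationary there, the displacement changes $\F$ only at order $\ve^3$. Comparison with \eqref{eq:Cdef} gives our main result,
\begin{equation}
\boxed{\;C=\Cm+\Sb\sum_{i,l}(\chi_i+\chi_l)\,k(x_{il})-\frac c6\sum_{i\ne l}Q(x_{il})
+\frac{2}{\Sb}\sum_{m\ge2}\frac{J_m\bar J_m}{m(m^2-1)(m+\kappa)}\;}
\label{eq:main}
\end{equation}
Everything on the right is evaluated at the $n=1$ QES. The series converges for all Euclidean positions, including $|b_j|=1$, where its terms are $O(m^{-2})$.

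The series is a finite combination of $H(z)=\sum_{m\ge2}z^m/D(m)$ and its derivatives. The arguments are $a_i\bar a_l$, $a_i/b_j$, $\bar a_i/\bar b_j$ and $1/(b_j\bar b_{j'})$. Partial fractions express $H$ through a logarithm and a Lerch function, so $H$ is analytic off $[1,\infty)$. In the two-sided configurations below, pairs on the same side give arguments in $(0,1]$ and pairs on opposite sides give negative arguments. The Lorentzian continuation crosses no cut.

\subsection{The one-sided block and the plateau}

Take one endpoint at real $b\ge1$ and one QES at real $a$. The QES condition is \cite{AMM,AHMST}
\begin{equation}
\kappa=\frac{a\,(b-a)}{(1-ab)(1-a^2)},\qquad 0<a<1/b .
\label{eq:aeq}
\end{equation}
The right side increases from $0$ to $\infty$, so the solution is unique. Set $\chi=\chi(a)$ and $\lambda=(b+a)/(b-a)$. Then $J_m=\Sb\,j(m)$, with
\begin{equation}
j(m)=a^m\Big[(m+\kappa)(m+\chi)+\tfrac12(\chi^2-1)\Big]-\kappa\,b^{-m}(m+\lambda).
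\label{eq:j}
\end{equation}
Formula \eqref{eq:main} becomes
\begin{equation}
C_1=\frac c6\log\frac{(b-a)^2}{\delta\,b\,(1-a^2)}
+\frac{c}{12\kappa}\Big[\chi+2\sum_{m\ge2}\frac{j(m)^2}{D(m)}\Big].
\label{eq:C1}
\end{equation}

To compare with \eqref{eq:AT}, put $b=1$. Then $a=\kappa+O(\kappa^3)$, $\chi=1+2\kappa^2+O(\kappa^4)$, and
\begin{equation}
j(m)=-\kappa(m+1+2\kappa)+6\kappa^2\delta_{m,2}+O(\kappa^3).
\end{equation}
The mode sum is
\begin{equation}
\sum_{m\ge2}\frac{j(m)^2}{D(m)}=\sum_{m\ge2}\Big[\frac{\kappa^2(m+1)}{m^2(m-1)}
+\frac{4\kappa^3}{m^2(m-1)}-\frac{\kappa^3(m+1)}{m^3(m-1)}\Big]-3\kappa^3+O(\kappa^4).
\label{eq:modes}
\end{equation}
Partial fractions give
\begin{gather}
\sum_{m\ge2}\frac{m+1}{m^2(m-1)}=3-\zeta(2),\qquad
\sum_{m\ge2}\frac1{m^2(m-1)}=2-\zeta(2),\nonumber\\
\sum_{m\ge2}\frac{m+1}{m^3(m-1)}=5-2\zeta(2)-\zeta(3).
\label{eq:zetas}
\end{gather}
The first term of \eqref{eq:C1} equals $-\frac c6\log\delta-\frac c3\kappa+O(\kappa^3)$. Hence
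\begin{equation}
2C_1=-\frac c3\log\delta+\frac{c}{6\kappa}+\frac c3\big(2-\zeta(2)\big)\kappa
-\frac c3\big(2\zeta(2)-\zeta(3)\big)\kappa^2+O(\kappa^3),
\label{eq:plateau}
\end{equation}
which is \eqref{eq:plateau-intro}.

Keeping only $m=2$ in \eqref{eq:modes} reproduces the term $-c\kappa/12$ of \eqref{eq:AT}. At $b=1$, however, the higher modes are not suppressed by any parameter, and they reverse the sign of this term.

At the next order the $m=2$ term alone gives $-\frac{19}{24}c\kappa^2$, which already differs from \eqref{eq:AT}. The calculation in \cite{AT} uses $F(b)$ and $F'(b)$ only through $O(\kappa)$, whereas their $O(\kappa^2)$ parts enter the entropy at this order. The qualitative conclusion of \cite{AT} survives: there is a negative $\kappa^2$ shift of the capacity with no counterpart in the entropy. Its coefficient is about $-0.696\,c$.

\subsection{The two-sided island branch}
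\label{sec:two}

For the eternal black hole at time $t$ the endpoints are
\begin{equation}
b_R=be^{t},\qquad \bar b_R=be^{-t},\qquad b_L=-\bar b_R,\qquad \bar b_L=-b_R .
\end{equation}
They are reached from Euclidean positions with $t$ imaginary and $|t|<\pi/2$. The two QES are related by the same reflection.

Write the contributions of the right-hand points to $J_m$ and $\bar J_m$ as $\Sb e^{mt}\jmath(m)$ and $\Sb e^{-mt}\bar\jmath(m)$. Reflection symmetry gives
\begin{equation}
J_m=(-1)^m\bar J_m=\Sb\big[e^{mt}\jmath(m)+(-1)^me^{-mt}\bar\jmath(m)\big].
\label{eq:Jsym}
\end{equation}
The last term of \eqref{eq:main} is then
\begin{equation}
2\Sb\Big[2\sum_{m\ge2}\frac{\jmath(m)\bar\jmath(m)}{D(m)}
+\Psi_\jmath(e^{2t})+\Psi_{\bar\jmath}(e^{-2t})\Big],\qquad
\Psi_\jmath(Y)=\sum_{m\ge2}(-Y)^m\frac{\jmath(m)^2}{D(m)} .
\label{eq:cross}
\end{equation}
The series for $\Psi_\jmath(e^{2t})$ diverges once $e^t>b$, so at late times it cannot be truncated. Its continuation is
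\begin{equation}
\Psi_\jmath(Y)=-\frac1{2\pi i}\int_{3/2-i\infty}^{3/2+i\infty}
\frac{\pi\,Y^m}{\sin\pi m}\,\frac{\jmath(m)^2}{D(m)}\,dm .
\label{eq:MB}
\end{equation}
For small $Y$, closing the contour to the right recovers the series. On vertical lines $\jmath$ grows only polynomially, so the integral converges for all $|\arg Y|<\pi$. For large $Y$ we move the contour to the left. Each pole crossed contributes minus the residue of the integrand.

We first take holographic matter, for which the answer is explicit at all times. We work in the channel that pairs each QES with the endpoint on its own side, which dominates at late times. At order $c$ the entropy is then the sum of the two one-interval entropies \cite{Hartman,Faulkner}. The R\'enyi mutual information at cross ratio $z=\bar z$ is \cite{Dong}
\begin{equation}
I_n=\frac c3\,(n-1)\,Q(X)+O\big((n-1)^2\big),\qquad X=\frac2z-1 ,
\label{eq:dong}
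\end{equation}
so $\Cm=\Sm+\frac{2c}3Q(X)$.

Since $\Sg$ is a sum of two one-sided terms, the QES is at $a_R=ae^t$, $\bar a_R=ae^{-t}$, with $a$ given by \eqref{eq:aeq}. Thus $\jmath=\bar\jmath=j$, and the two invariants are
\begin{equation}
x=x_{LR}=1+2(\chi^2-1)\cosh^2t,\qquad X=1+2(\lambda^2-1)\cosh^2t .
\end{equation}
Formula \eqref{eq:main} gives, for all $\kappa$, $b$ and $t$,
\begin{equation}
C_I(t)=2C_1+4\Sb\chi\,k(x)+\frac c3\big[2Q(X)-Q(x)\big]
+2\Sb\big[\Psi_j(e^{2t})+\Psi_j(e^{-2t})\big].
\label{eq:CI}
\end{equation}

The terms with $k$, $Q$ and $\Psi_j(e^{-2t})$ are $O(e^{-4t})$, in line with the estimate of \cite{AT}. In the remaining term, the denominator of \eqref{eq:MB} has double zeros at $m=1,0,-1$. These would produce growing, constant and $e^{-2t}$ contributions. All three are cancelled by $j(m)^2$, because of \eqref{eq:ward}. The first pole is therefore the relaxation pole $m=-\kappa$, provided $\kappa<2$, and the next is at $m=-2$. Moving the contour to $\operatorname{Re}m=-5/2$, we obtain
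\begin{equation}
C_I(t)=2C_1+A\,e^{-2\kappa t}+O(e^{-4t}),\qquad 0<\kappa<2,
\label{eq:late}
\end{equation}
with
\begin{equation}
A=\frac{\pi c}{6}\,
\frac{\big[\tfrac12(\chi^2-1)\,a^{-\kappa}-\kappa(\lambda-\kappa)\,b^{\kappa}\big]^2}
{\kappa^2(1-\kappa^2)\sin\pi\kappa}.
\label{eq:A}
\end{equation}
At $\kappa=1$ this is understood as a limit.

The amplitude is strictly positive. The bracket in \eqref{eq:A} is $j(-\kappa)$. The second derivative of $b^mj(m)$ is $(ab)^m$ times a quadratic, so by Rolle's theorem $j$ has at most four real zeros, counted with multiplicity. Its signs at $m\to\pm\infty$ are opposite, so the number of zeros is odd. The only real zeros are therefore simple ones at $0,\pm1$. The denominator of \eqref{eq:A} is positive for $0<\kappa<2$, except for a double zero at $\kappa=1$ that the numerator cancels.

For $\kappa\ll1$ at fixed $b$ we have $a\simeq\kappa/b$ and $j(-\kappa)=-\kappa+O(\kappa^2)$. Hence $A=c/6\kappa+O(c)$. On the shifted contour $|j(m)|\le{\rm const}\,(1+|m|^2)\,a^{-5/2}$, and $x$ is of order $(\kappa e^t)^2$. So for $\kappa e^t\gg1$ the remainder in \eqref{eq:late} is $O\big(\Sb(\kappa e^t)^{-4}\big)$ uniformly in $\kappa$. This establishes \eqref{eq:tail-intro}. The non-factorizing term exceeds the $\kappa^2$ shift of the plateau until $t\simeq\frac{3}{2\kappa}\log\frac1\kappa$.

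The tail does not rely on holography. Appendix~\ref{app:general} shows that \eqref{eq:late} holds with the same $C_1$ and $A$ for other matter, with an added error of the size of the matter correlations between the two blocks. For Dirac fermions that error is $O(e^{-2t})$, so the tail is the leading correction for all $\kappa<1$.

\subsection{The Hawking branch and the Page transition}

For $p=0$ there are only two twist fields, and the result holds for any CFT. Here $\Cm=\Sm=\frac c3\log(2\cosh t/\delta)$. From \eqref{eq:J},
\begin{equation}
\jmath(m)=-\kappa\,b^{-m}(m-\tanh t),\qquad \bar\jmath(m)=-\kappa\,b^{-m}(m+\tanh t).
\end{equation}
The exact capacity $C_H$ is the sum of $\Cm$ and \eqref{eq:cross}.

At late times, up to $O(te^{-2t})$ and in units of $2\Sb\kappa^2=c\kappa/6$, the contributions to \eqref{eq:cross} for $\kappa<1$ are as follows.
\begin{itemize}
\item The first sum gives $2\sum_{m\ge2}b^{-2m}/(m(m+\kappa))$.
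\item The pole at $m=1$ gives $2b^{-2}/(1+\kappa)$, because $e^{2t}(1-\tanh t)\to2$.
\item The double pole at $m=0$ gives $\kappa^{-1}(2t-2\log b-2-\kappa^{-1})$.
\item The pole at $m=-\kappa$ gives $\pi(1+\kappa)\,b^{2\kappa}e^{-2\kappa t}/(\kappa(1-\kappa)\sin\pi\kappa)$.
\end{itemize}
Collecting them,
\begin{equation}
\begin{aligned}
C_H={}&\frac{2c}{3}\,t-\frac{c}{6\kappa}-\frac c3\big(1+\log(b\delta)\big)
+\frac{c\kappa}3\sum_{m\ge1}\frac{b^{-2m}}{m(m+\kappa)}\\
&+\frac{\pi c}{6}\,\frac{(1+\kappa)\,b^{2\kappa}}{(1-\kappa)\sin\pi\kappa}\,e^{-2\kappa t}+O(te^{-2t}).
\end{aligned}
\label{eq:CH}
\end{equation}
The first line comes from poles with $\operatorname{Re}m\ge0$, so it gives the non-decaying part of $C_H$ for every $\kappa>0$. At small $\kappa$,
\begin{equation}
C_H=\frac{2c}3\,t-\frac{c}{6\kappa}\big(1-e^{-2\kappa t}\big)+O(c).
\label{eq:CHsmall}
\end{equation}
The familiar slope $c/3$ holds only for $\kappa t\ll1$.

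The branches exchange dominance at $\frac c3t_P=2S_0+2\Sb+O(c)$, that is, at $2\kappa t_P\simeq1+S_0/\Sb$. The island tail is then a fraction $e^{-1-S_0/\Sb}$ of the plateau. The two tails cancel in the difference of the branches, which at small $\kappa$ is
\begin{equation}
C_H(t_P)-C_I(t_P)=4S_0+O(c).
\end{equation}
This is twice the value $2S_0$ that follows from the formula of \cite{KNOW} when welding is neglected and the dilaton scales as $1/n$.

\section{Conclusions}

We computed the semiclassical capacity of entanglement in JT gravity with baths without truncating the welding problem or assuming factorization. Formula \eqref{eq:main} needs only the positions of the $n=1$ extremal surfaces and fixed-background matter data. It gives the exact plateau \eqref{eq:C1}, the approach to it \eqref{eq:late}, and the Hawking branch \eqref{eq:CH}.

The main lesson is that the capacity remembers the initial state for much longer than the entropy does. The two black holes of the thermofield double start with equal energies, and the baths erase this correlation only at the rate $2\kappa$. The direct interaction of the two defects dies out as $e^{-4t}$, but their interaction through the boundary mode does not. The estimate in \cite{AT} assumed a regular inverse for the boundary operator. That inverse has a pole at $m=-\kappa$, which dominates after the continuation to real time.

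Two problems remain open. One is the two-QES saddle at finite $n$, where our result fixes only the first derivative of the refined entropy at $n=1$. The other is the evaporating black hole, where the same second-order expansion should apply with a time-dependent kernel.

\appendix

\section{Interaction of the conical defects}
\label{app:defects}

\subsection{The gravitational term}

The function $\chi$ obeys $\nabla_\mu\nabla_\nu\chi=\chi\,g_{\mu\nu}$, and so $\nabla^2\chi=2\chi$. Multiply \eqref{eq:liouville} by $\chi$ and use Green's identity. With $r=1-|w|\to0$ we have $\chi\simeq1/r$, $\partial_{\rm n}=-r\partial_r$ and $ds=d\theta/r$. The boundary term is therefore $\oint(\chi\partial_{\rm n}\sigma-\sigma\partial_{\rm n}\chi)\,ds=-\int U\,d\theta$, and
\begin{equation}
\int U\,d\theta=2\pi\ve\sum_i\chi_i-\int\chi\,(e^{2\sigma}-1-2\sigma)
=2\pi\ve\sum_i\chi_i-2\ve^2\sum_{i,l}\int\chi\,g_ig_l+O(\ve^3).
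\label{eq:green}
\end{equation}

To evaluate the last integral for $i\ne l$, define
\begin{equation}
t_{\mu\nu}=\nabla_\mu g_i\nabla_\nu g_l+\nabla_\nu g_i\nabla_\mu g_l
-g_{\mu\nu}\big(\nabla g_i\cdot\nabla g_l+2g_ig_l\big).
\end{equation}
Its trace is $-4g_ig_l$, and its divergence is $-2\pi(\delta_{a_i}\nabla_\nu g_l+\delta_{a_l}\nabla_\nu g_i)$. The flux of $t_{\mu\nu}\nabla^\nu\chi$ through the boundary is $O(r^2)$ and vanishes. Hence
\begin{equation}
4\int\chi\,g_ig_l=-2\pi\big[\nabla\chi\cdot\nabla g_l\,(a_i)+\nabla\chi\cdot\nabla g_i\,(a_l)\big].
\end{equation}
Since $\chi(w)=x(w,0)$, the hyperbolic law of cosines gives $\nabla\chi\cdot\nabla x(\cdot,a_l)=\chi_ix_{il}-\chi_l$ at $a_i$. Thus
\begin{equation}
\int\chi\,g_ig_l=-\frac\pi2(x_{il}-1)Q'(x_{il})(\chi_i+\chi_l)=\frac\pi2\,k(x_{il})(\chi_i+\chi_l).
\end{equation}
The singularities of the $g_i$ are logarithmic, so the case $i=l$ follows by continuity. Inserting this in \eqref{eq:green} proves \eqref{eq:U2}.

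\subsection{The Weyl anomaly}

Smear each source in \eqref{eq:liouville} over a small disk of fixed hyperbolic radius, so that $\sigma$ is smooth. The twist fields have dimension $\Delta_n=\frac c{12}(n-1/n)$. The Weyl transformation law then gives
\begin{equation}
-I_W=\frac{c}{24\pi}\int\big[(\nabla\sigma)^2-2\sigma\big]
-\frac c{12}(2\ve-\ve^2)\sum_i\sigma(a_i).
\label{eq:anomaly}
\end{equation}

The smeared cover differs from the smooth one only inside the small disks. Each disk contributes a local factor that depends on $n$ and on its proper size $\ell_i$. A disk carries $\int R=4\pi\ve$ per sheet, so its contribution to $\frac1n\log Z$ scales as
\begin{equation}
\Big[\frac c6\,\ve-\frac c{12}(2\ve-\ve^2)\Big]\log\ell_i=\frac c{12}\,\ve^2\log\ell_i .
\end{equation}
The position dependence of $\log\ell_i$ is $O(\ve)$. Through order $\ve^2$, smearing therefore changes only a constant per defect.

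Integrating \eqref{eq:liouville} gives $\int(e^{2\sigma}-1)=2\pi p\ve$, and hence $-2\int\sigma=-2\pi p\ve+2\ve^2\int\sigma_1^2+O(\ve^3)$. Integration by parts gives
\begin{equation}
\int\big[(\nabla\sigma_1)^2+2\sigma_1^2\big]=2\pi\sum_{i\ne l}Q(x_{il})+\text{const}.
\end{equation}
The position-dependent part of \eqref{eq:anomaly} is then $\big(\frac c{12}-\frac c6\big)\ve^2\sum_{i\ne l}Q(x_{il})$, which is \eqref{eq:IW}.

The constant per defect can be fixed with $p=1$, $a=0$ and $b\to\infty$. The cover is a smooth hyperbolic disk attached to a long cylinder of circumference $2\pi n$. In the cylinder coordinate $s=\frac1n\log|w|$, the anomaly of the disk is $\frac c{12}\int\coth^2\!s\,ds$, cut off at $|s|\propto1/n$. This consists of an $n$-independent term, which renormalizes $S_0$, and a term linear in $n$, which cancels in $Z(n)/Z(1)^n$. The Casimir energy of the cylinder and the bath twist field contribute $\frac c{12}(1-n^{-2})\log(b/\delta)$ to $\F$. This is exactly $\ve S_n^{\rm mat}$ in the normalization \eqref{eq:Smat}. So no constant remains once $S_0$ denotes the renormalized value.

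\section{Ward identities and the late-time limit for general matter}
\label{app:general}

Use \eqref{eq:QES} and $a_i\bar a_i=(\chi_i-1)/(\chi_i+1)$. Direct substitution of $m=0,\pm1$ shows that, for these three values,
\begin{equation}
\Sb\,a_i^m\Big[(m+\kappa)(m+\chi_i)+\tfrac12(\chi_i^2-1)\Big]
=-\bar a_i^{-m}\Big[\bar a_i\partial_{\bar a_i}\Sf+\frac c{12}(m-1)\Big].
\end{equation}
The right side has the same form as the bath term in \eqref{eq:matsource}. With $z_\alpha$ running over all endpoints,
\begin{equation}
J_m=-\sum_\alpha\Big[\bar z_\alpha^{1-m}\partial_{\bar z_\alpha}\Sf
-\frac c{12}(1-m)\,\bar z_\alpha^{-m}\Big],\qquad m=0,\pm1 .
\end{equation}
These are the three global conformal Ward identities of $\Sf$, so they vanish. This proves \eqref{eq:ward}.

Now consider the two-sided problem with general matter, at fixed $b$ and $0<\kappa<2$. Let $\eta(t)$ be an exponentially decaying function. Assume that the following are $O(\eta)$: the mutual information of the two blocks, its first two logarithmic derivatives in the cross ratios, and $\Cm-\Sm$. For $c$ Dirac fermions, $\Cm=\Sm$ and the mutual information is $-\frac c6\log[(1-z)(1-\bar z)]$ \cite{CFH}. In that case $\eta=e^{-2t}$.

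The one-sided extremum is nondegenerate. In the radial direction, the right side of \eqref{eq:aeq} has positive derivative. In the angular direction, the second derivative of $\Sg$ is $\frac c3ab/(b-a)^2$. By the implicit function theorem there is a reflection-symmetric QES with $a_Re^{-t}$ and $\bar a_Re^{t}$ both equal to $a+O(\eta)$. The functions $\jmath$ and $\bar\jmath$ are then of the form \eqref{eq:j}, with parameters shifted by $O(\eta)$. Every term of \eqref{eq:main} other than $\Psi_\jmath(e^{2t})$ agrees with \eqref{eq:CI} up to $O(\eta+e^{-4t})$.

In $\Psi_\jmath(e^{2t})$ the poles at $m=0,\pm1$ no longer cancel exactly. At $m=0$ and $m=-1$ we have $\jmath=O(\eta)$, so the residues are $O(\eta)$. The residue at $m=1$ needs more care, since it has size
\begin{equation}
e^{2t}\big[\,O(\jmath(1))+O(t\,\jmath(1)^2)\,\big].
\end{equation}
Here $J_1=0$ and \eqref{eq:Jsym} give $\jmath(1)=e^{-2t}\bar\jmath(1)=O(\eta\,e^{-2t})$. This residue is therefore also $O(\eta)$. The residue at $m=-\kappa$ changes by a relative amount $O(\eta)$. At $\kappa=1$ that pole merges with the one at $m=-1$, and the combined residue changes by $O(t\eta e^{-2t})$. We conclude that
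\begin{equation}
C_I(t)=2C_1+Ae^{-2\kappa t}+O\big(\eta+e^{-4t}\big).
\end{equation}

\section{The finite-\texorpdfstring{$n$}{n} coefficient with all modes}
\label{app:finite}

For one QES we can instead expand in $\kappa$ at fixed $n$. We now use the gauge $a=0$, which makes the modes $m=\pm1$ physical. With $\nu=1-n^{-2}$, and omitting the topological term, the action is \cite{HKP}
\begin{equation}
\frac{\F}{\Sb}=-\frac1{2\pi}\int\{e^{i\theta/n},\tau\}\,d\tau+\frac{\Lambda}{\Sb}+\kappa\nu L,
\qquad L=\log\frac{|F(b)-G(0)|^2}{\delta\,|G'(0)F'(b)\,b|}.
\label{eq:finiteaction}
\end{equation}
For real $b$, reflection symmetry allows us to take $\xi=2\sum_{m\ge1}q_m\sin m\tau$.

The first term of \eqref{eq:finiteaction} equals $\frac1{4\pi}\int[(\theta''/\theta')^2-\theta'^2/n^2]\,d\tau$. Through cubic order this is
\begin{equation}
-\frac1{2n^2}+\sum_mm^2(m^2-n^{-2})\,q_m^2+V_3(q),
\end{equation}
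where
\begin{equation}
V_3(q)=-\frac1{2\pi}\int\xi'\xi''^2\,d\tau=-2\sum_{l,m\ge1}lm(l+m)(l^2+lm+m^2)\,q_lq_mq_{l+m}.
\end{equation}
By \eqref{eq:kernel}, $\Lambda/\Sb=\kappa\Lambda_2+O(\kappa q^3)$ up to a constant, with $\Lambda_2(q)=\sum_mm(m^2-1)q_m^2$.

For $L$ we need the welding maps to second order. Write $G=we^{g(w)}$ and $F=ve^{f(v)}$, with $f(\infty)=0$. Then \eqref{eq:weld} reads $i\xi+g(ue^{i\xi})=f(u)$. At first order $g_1=-\sum q_mw^m$ and $f_1=-\sum q_mv^{-m}$. At second order $g_2+i\xi\,ug_1'=f_2$, which gives
\begin{equation}
f_2=\sum_{l,m\ge1}m\,q_mq_{m+l}\,v^{-l},\qquad g_2(0)=-\sum_mm\,q_m^2 .
\end{equation}
Since $L=\log(b/\delta)+f(b)-\log(1+bf'(b))-g(0)$, its linear part is $-\sum(m+1)q_mb^{-m}$. Its quadratic part is
\begin{equation}
L_2(q)=\sum_{l,m\ge1}(l+1)\,m\,q_mq_{m+l}\,b^{-l}
+\frac12\Big(\sum_mm\,q_mb^{-m}\Big)^2+\sum_mm\,q_m^2 .
\end{equation}

The stationary point is $q_m=\kappa\,y_m+O(\kappa^2)$, with
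\begin{equation}
y_m=\frac{\nu\,(m+1)\,b^{-m}}{2m^2(m^2-n^{-2})}.
\end{equation}
For $m\ge2$ this agrees with the modes found in \cite{AHMST,HKP}. By stationarity, the $O(\kappa^2)$ part of $q_m$ affects $\F/\Sb$ only at order $\kappa^4$. Therefore
\begin{gather}
\frac{\F}{\Sb}=-\frac1{2n^2}+\kappa\nu\log\frac b\delta+\kappa^2\varphi_2+\kappa^3\varphi_3+O(\kappa^4),\\
\varphi_2=-\sum_mm^2(m^2-n^{-2})\,y_m^2,\qquad
\varphi_3=V_3(y)+\Lambda_2(y)+\nu L_2(y).
\end{gather}
All these sums converge absolutely for $b\ge1$. Twice the refined entropy of the block contains the term $\frac c{6n}\alpha(n)\kappa^2$, with
\begin{equation}
\alpha(n)=n^3\,\partial_n\varphi_3 .
\end{equation}
At $b=1$ this is the complete version of the coefficient $\alpha_I(n)$ of \cite{AT}.

Now set $b=1$ and expand in $\nu$. We have $y_1=1$, $y_2=\frac\nu8(1-\frac\nu3)+O(\nu^3)$, and $y_m=\nu/(2m^2(m-1))+O(\nu^2)$ for $m\ge2$. Using \eqref{eq:zetas}, and dropping $O(\nu^3)$,
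\begin{align}
V_3&=-\frac32\nu+\nu^2\Big[\frac12-\sum_{m\ge2}\frac{m^2+m+1}{m^2(m^2-1)}\Big]
=-\frac32\nu+\Big(\zeta(2)-\frac94\Big)\nu^2,\\
\Lambda_2&=\frac14\big(5-2\zeta(2)-\zeta(3)\big)\nu^2,\qquad
\nu L_2=\frac32\nu+\nu^2 .
\end{align}
Hence
\begin{equation}
\varphi_2=-\nu-\frac{3-\zeta(2)}4\,\nu^2+O(\nu^3),\qquad
\varphi_3=\frac{2\zeta(2)-\zeta(3)}4\,\nu^2+O(\nu^3).
\end{equation}
It follows that $\alpha(1)=0$ and $\alpha'(1)=2\pi^2/3-2\zeta(3)$, to be compared with $\alpha_I'(1)=2$ in \cite{AT}. Substituting $\nu=2\ve-\ve^2$ and using \eqref{eq:Cdef} reproduces \eqref{eq:plateau}. This derivation uses a different gauge and a different order of expansion from Section~\ref{sec:main}.

\section{Analytic consistency checks}
\label{app:checks}

\subsection{Strong coupling}

Let $\kappa\to\infty$ at fixed $c$ and $b>1$. Then $\Sb\to0$, and $a\to1/b$ is the mirror image of the bath endpoint. Also $X\to x$, and $j(m)$ stays finite. Equation \eqref{eq:CI} becomes
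\begin{equation}
C_I\to\frac c3\log\frac{b-1/b}{\delta}+\frac c3\,Q(x).
\end{equation}
This is the capacity of a holographic boundary CFT. There the twist correlator is a single chiral vacuum block \cite{SVW}, which contributes half of \eqref{eq:dong}. The anomaly term \eqref{eq:IW} is what removes the second chiral half.

On the Hawking branch, the block in the crossed channel gives $C_H-\Sm=\frac c3Q(X')$, with $X'=1+(b-1/b)^2/(2\cosh^2t)$. At late times this tends to $\frac c3[t-1-\log(b-1/b)]$. The first line of \eqref{eq:CH} gives the same result as $\kappa\to\infty$, including the constant.

\subsection{Weak coupling near the scrambling time}

Let $\kappa\to0$ at fixed $s=a^2e^{2t}$. The baths have then had no time to change the energies, so the two horizon entropies should still fluctuate together. The connected part of \eqref{eq:CI} should equal $2\Sb$ for every $s$.

Move the contour in \eqref{eq:MB} to $\operatorname{Re}m=1/2$. There $e^{2mt}j(m)^2/D(m)\to s^m(m+1)/(m-1)$. Summing the residues to the right gives
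\begin{equation}
\Psi_j(e^{2t})\to2s\log\Big(1+\frac1s\Big)-\frac{s}{1+s}.
\end{equation}
In the same limit $x\to1+2s$, and
\begin{equation}
k(x)\to\frac{1+2s}{2(1+s)}-s\log\Big(1+\frac1s\Big).
\end{equation}
The logarithms cancel and $4\Sb k+2\Sb\Psi_j\to2\Sb$, as expected. This tests \eqref{eq:U2} against the mode sum.

\subsection{Energy fluctuations}

The following classical model is an interpretation of the small-$\kappa$ results and plays no part in their derivation. Let $e=\beta\,\delta E$ be the energy fluctuation of one black hole, obeying
\begin{equation}
de=-\kappa\,e\,dt+dW_{\rm in}-dW_{\rm out}.
\end{equation}
The noises are independent, each with variance $\kappa\Sb\,dt$. The thermofield double sets $e_L(0)=e_R(0)$, with variance $\Sb$.

On the island branch the modular Hamiltonian fluctuates as $e_L+e_R$. Its variance is $2\Sb(1+e^{-2\kappa t})$, which is \eqref{eq:tail-intro}.

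On the Hawking branch it fluctuates as the absorbed plus the emitted energy. By energy conservation this is $2W_{\rm in}-e(t)+e(0)$ on each side. The variance of the sum over both sides is $8\kappa\Sb t-2\Sb(1-e^{-2\kappa t})$, which is \eqref{eq:CHsmall}. The slope doubles because, after the relaxation time, the emitted energy follows the absorbed energy.

\begin{thebibliography}{99}
\bibitem{PSSY} G.~Penington, S.~H.~Shenker, D.~Stanford and Z.~Yang, \emph{Replica wormholes and the black hole interior}, arXiv:1911.11977.
\bibitem{AHMST} A.~Almheiri, T.~Hartman, J.~Maldacena, E.~Shaghoulian and A.~Tajdini, \emph{Replica wormholes and the entropy of Hawking radiation}, arXiv:1911.12333.
\bibitem{NN} Y.~Nakaguchi and T.~Nishioka, \emph{A holographic proof of R\'enyi entropic inequalities}, arXiv:1606.08443.
\bibitem{dBJK} J.~de Boer, J.~J\"arvel\"a and E.~Keski-Vakkuri, \emph{Aspects of capacity of entanglement}, arXiv:1807.07357.
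\bibitem{KNOW} K.~Kawabata, T.~Nishioka, Y.~Okuyama and K.~Watanabe, \emph{Replica wormholes and capacity of entanglement}, arXiv:2105.08396.
\bibitem{YLG} M.-H.~Yu, S.-Y.~Lin and X.-H.~Ge, \emph{Replica wormholes, modular entropy, and capacity of entanglement in JT gravity}, arXiv:2501.11474.
\bibitem{HKP} T.~J.~Hollowood, S.~P.~Kumar and L.~C.~Piper, \emph{Replica R\'enyi wormholes and generalised modular entropy in JT gravity}, arXiv:2406.16339.
\bibitem{AT} R.~Arias and A.~Tamis, \emph{Probing the factorized island branch with the capacity of entanglement in JT gravity}, arXiv:2604.05815.
\bibitem{ALM} A.~Almheiri, B.~Lao and J.~Maldacena, \emph{The low energy limit of black holes coupled to a conformal field theory}, arXiv:2611.35086.
\bibitem{AF} R.~Arias and D.~Fondevila, \emph{Capacity of entanglement and replica backreaction in RST gravity}, arXiv:2603.09763.
\bibitem{Virrueta} J.~Virrueta, \emph{The sound of R\'enyi growth}, arXiv:2612.31489.
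\bibitem{EMV} J.~Engels\"oy, T.~G.~Mertens and H.~Verlinde, \emph{An investigation of AdS$_2$ backreaction and holography}, arXiv:1606.03438.
\bibitem{AMM} A.~Almheiri, R.~Mahajan and J.~Maldacena, \emph{Islands outside the horizon}, arXiv:1910.11077.
\bibitem{Hartman} T.~Hartman, \emph{Entanglement entropy at large central charge}, arXiv:1303.6955.
\bibitem{Faulkner} T.~Faulkner, \emph{The entanglement R\'enyi entropies of disjoint intervals in AdS/CFT}, arXiv:1303.7221.
\bibitem{Dong} X.~Dong, \emph{The gravity dual of R\'enyi entropy}, arXiv:1601.06788.
\bibitem{CFH} H.~Casini, C.~D.~Fosco and M.~Huerta, \emph{Entanglement and alpha entropies for a massive Dirac field in two dimensions}, arXiv:cond-mat/0505563.
\bibitem{SVW} J.~Sully, M.~Van Raamsdonk and D.~Wakeham, \emph{BCFT entanglement entropy at large central charge and the black hole interior}, arXiv:2004.13088.
\end{thebibliography}

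\end{document}
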